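\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\eps{\varepsilon}
\def\id{\mathrm{id}}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[On the non-invertibility of Besicovitch functions]
{On the non-invertibility of measure preserving Besicovitch functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobok, \v Cin\v c, Oprocha and Troubetzkoy proved that a continuous Lebesgue
measure preserving interval map with no one-sided derivative, finite or
infinite, fails to be invertible almost everywhere, and that this failure is
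visible inside every subinterval.

We give a short proof of their theorem which needs only elementary properties
of continuous functions and of the Lebesgue measure. It also shows that, apart
from the two isometries, every continuous Lebesgue measure preserving interval
map of zero measure-theoretic entropy has an infinite left derivative at some
point.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda$ be the Lebesgue measure on $I:=[0,1]$, and let $C_\lambda$ be the
space of continuous $\lambda$-preserving maps $f\colon I\to I$ with the uniform
metric. A typical element of $C_\lambda$ is nowhere differentiable, and yet it
has zero entropy with respect to $\lambda$ and is invertible $\lambda$-a.e.\
\cite{BCOT24}. The space $C_\lambda$ also contains Besicovitch functions, for
which even infinite one-sided derivatives are excluded \cite{Bo91}, \cite{BT}.
Bobok, \v Cin\v c, Oprocha and Troubetzkoy \cite[Theorem 5.2]{BCOT26} discovered
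that these behave in the opposite way: they are never invertible
$\lambda$-a.e., and so their entropy is positive.

The proof in \cite{BCOT26}, which is the only one known to us, has three stages.
The Denjoy--Young--Saks theorem for approximate derivatives, together with a
monotonicity theorem for Dini derivatives, gives a set of positive measure on
which the approximate derivative is finite and large. The theory of generalized
bounded variation and generalized absolute continuity then supplies Lusin's
condition on this set, and a function of bounded variation which agrees with
$f$ on a part of it. Finally, the Lebesgue density theorem, applied in the domain
and in the range, locates a set whose measure is expanded by $f$.

In this note we prove the same statement, Theorem~\ref{t:main}, without any of
these tools, and without any differentiation or covering theorem. We observe
that the expanded set can be \emph{any} interval $[a,b]$ with
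$|f(b)-f(a)|>b-a$. The only thing to check is that its image does not become
too small when a null set $N$ is deleted (Proposition~\ref{p:image}). To do
so we subtract from $f$ a small nondecreasing function which is infinitely steep
on $N$, and look at the points where the difference exceeds all its earlier
values.

Both devices are classical. The steep function can be found in
\cite[Ch.~VIII]{Nat}, and perturbing by it is a standard way of dealing with the
exceptional null set in monotonicity theorems for Dini derivatives. Record
points come from the rising sun lemma of Riesz \cite{Ri}. Thus
Proposition~\ref{p:image} is a close relative of the monotonicity theorem that
was applied to Besicovitch functions in \cite{BT} and \cite{BCOT26}, and we
claim no priority for it as a fact of real analysis. Our contribution is the
direct route from these devices to non-invertibility. We end with the
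consequence for entropy (Corollary~\ref{c:entropy}), an extension to all maps
without infinite left derivatives (Remark~\ref{r:general}), and a question.

\section{Definitions and known facts}

All intervals are nondegenerate. The \emph{left derivative} of $f$ at $x$ is
\[
f'_-(x):=\lim_{t\to x_-}\frac{f(x)-f(t)}{x-t},
\]
whenever the limit exists in $[-\infty,+\infty]$; the right derivative is
defined symmetrically. A continuous $f\colon I\to\mathbb R$ is a
\emph{Besicovitch function} if neither of them exists at any point.

\begin{definition}[{\cite[Definition 5.1]{BCOT26}}]\label{d:inv}
A map $f\in C_\lambda$ is \emph{invertible $\lambda$-a.e.} if some Borel set
$X\subset I$ of full measure satisfies $\lambda(f(Y\cap X))=\lambda(Y)$ for all
Borel sets $Y\subset I$.
\end{definition}

We write $\lambda$ also for the outer Lebesgue measure on $\mathbb R$, so the
measurability of images plays no role below. A $1$-Lipschitz map
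$\psi\colon A\to\mathbb R$, where $A\subset\mathbb R$, satisfies
$\lambda(\psi(A))\le\lambda(A)$, since it sends the part of $A$ lying in an
interval into a closed interval of the same length.

We include the proof of the following textbook lemma.

\begin{lemma}\label{l:steep}
Let $N\subset[a,b]$ be a null set and let $\eps>0$. There is a continuous
nondecreasing function $\varphi\colon[a,b]\to[0,\eps]$ such that
$\varphi'_-(x)=+\infty$ for every $x\in N\setminus\{a\}$.
\end{lemma}

\begin{proof}
Take open sets $U_n\supset N$ with $\lambda(U_n)<2^{-n}\eps$ and put
\[
\varphi(x):=\sum_{n\ge1}\lambda(U_n\cap[a,x]).
\]
The terms are continuous and nondecreasing, and the series converges uniformly
to a sum in $[0,\eps]$. Let $x\in N\setminus\{a\}$ and $k\ge1$. For all $t<x$
close enough to $x$ we have $[t,x]\subset U_1\cap\dots\cap U_k$, and hence
$\varphi(x)-\varphi(t)\ge k(x-t)$.
\end{proof}

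\section{An auxiliary result}

\begin{proposition}\label{p:image}
Suppose that a continuous function $f\colon[a,b]\to\mathbb R$ has an infinite
left derivative at no point of $(a,b]$. Then for every null set
$N\subset[a,b]$,
\[
\lambda\bigl(f([a,b]\setminus N)\bigr)\ge|f(b)-f(a)|.
\]
\end{proposition}

\begin{proof}
The case $f(a)=f(b)$ is trivial, so after replacing $f$ by $-f$ if necessary we
may assume that $f(a)<f(b)$. Let $0<\eps<f(b)-f(a)$, take $\varphi$ from
Lemma~\ref{l:steep}, and consider the function $g:=f-\varphi$ and its set of
record points
\[
R:=\{x\in(a,b]\colon~g(t)<g(x)\text{ for all }t\in[a,x)\}.
\]
By the intermediate value theorem, $g$ attains each value in $(g(a),g(b)]$, and
the first point at which it does so belongs to $R$. Therefore
\begin{equation}\label{e:records}
\lambda(g(R))\ge g(b)-g(a)\ge f(b)-f(a)-\eps.
\end{equation}
For $x\in R$ and $a\le t<x$ we have
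\begin{equation}\label{e:split}
f(x)-f(t)=\underbrace{g(x)-g(t)}_{>0}
+\underbrace{\varphi(x)-\varphi(t)}_{\ge0}.
\end{equation}

Dropping the first summand in \eqref{e:split}, we see that a point
$x\in R\cap N$ would satisfy $f'_-(x)=+\infty$. Hence
$R\subset[a,b]\setminus N$.

Dropping the second summand, we see that $f$ is injective on $R$ and that the
map $f(x)\mapsto g(x)$, from $f(R)$ onto $g(R)$, is $1$-Lipschitz. Hence
$\lambda(f(R))\ge\lambda(g(R))$.

Together with \eqref{e:records}, these two facts give
\[
\lambda\bigl(f([a,b]\setminus N)\bigr)\ge\lambda(f(R))\ge f(b)-f(a)-\eps,
\]
and it remains to let $\eps\to0$.
\end{proof}

\section{Besicovitch functions in \texorpdfstring{$C_\lambda$}{C-lambda} are
not invertible \texorpdfstring{$\lambda$}{lambda}-a.e.}

The following is \cite[Theorem 5.2]{BCOT26}, with the additional information
that the Borel set $Y$ can be taken to be an interval.

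\begin{theorem}\label{t:main}
If $f\in C_\lambda$ is a Besicovitch function, then each interval
$I_0\subset I$ contains a closed interval $Y$ such that
\[
\lambda(f(Y\cap X))>\lambda(Y)
\]
for all Borel sets $X\subset I$ with $\lambda(X)=1$. Consequently $f$ is not
invertible $\lambda$-a.e.
\end{theorem}

\begin{proof}
Fix an interval $J=[c,d]\subset I_0$. Since $J\subset f^{-1}(f(J))$ and $f$
preserves $\lambda$,
\[
\max_J f-\min_J f=\lambda(f(J))\ge d-c.
\]
If $f$ were $1$-Lipschitz on $J$, its two extreme values would therefore be
attained at the endpoints, with $|f(d)-f(c)|=d-c$. The Lipschitz inequalities
on $[c,x]$ and $[x,d]$ would then be equalities for every $x\in J$, making $f$
affine on $J$. This is impossible for a Besicovitch function. So there are
$a<b$ in $J$ with $|f(b)-f(a)|>b-a$.

Put $Y:=[a,b]$. For any Borel set $X\subset I$ of full measure,
Proposition~\ref{p:image} with $N=Y\setminus X$ yields
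\[
\lambda(f(Y\cap X))\ge|f(b)-f(a)|>b-a=\lambda(Y).
\]
Thus no set $X$ has the property required in Definition~\ref{d:inv}.
\end{proof}

The consequence for the measure-theoretic entropy $h_\lambda$ is drawn as in
\cite{BCOT26}. It is the only place where we rely on a quoted theorem.

\begin{corollary}\label{c:entropy}
Every Besicovitch function $f\in C_\lambda$ satisfies $h_\lambda(f)>0$.
\end{corollary}

\begin{proof}
If $h_\lambda(f)=0$, then by \cite[Corollary 4.14.3]{Wal} every Borel set
agrees, up to a null set, with $f^{-1}(B)$ for some Borel set $B$. Choose such a
$B$ for the interval $Y$ of Theorem~\ref{t:main}. The set
$X:=I\setminus(Y\setminus f^{-1}(B))$ has full measure and
$\lambda(f(Y\cap X))\le\lambda(B)=\lambda(Y)$, a contradiction.
\end{proof}

\begin{remark}\label{r:general}
The proofs above use only two properties of $f\in C_\lambda$: it has no
infinite left derivative, and it is not affine on $J$. Taking $J=I$, we obtain
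that every $f\in C_\lambda\setminus\{\id,1-\id\}$ with no infinite left
derivative is not invertible $\lambda$-a.e.\ and satisfies $h_\lambda(f)>0$.
\end{remark}

\section{An open problem}

The argument gives no lower bound for the entropy that is independent of the
map, and we do not know whether there is one.

\begin{question}
Are there Besicovitch functions $f\in C_\lambda$ with $h_\lambda(f)$ arbitrarily
small?
\end{question}

\end{document}
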